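\documentclass[11pt,fleqn]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{startheorem}{Theorem}
\newcommand{\eps}{\varepsilon}

\begin{document}
\sloppy
\title{Dynamic Proportional Fairness with $\Theta(\log^2 n)$ Disruptions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jobs arrive and depart in a system with many resources. We want every job to run at nearly its fair rate at all times, and we want few \emph{disruptions}, that is, changes to the allocation of a job. Earlier guarantees are mostly for a single resource, or need a monotone fair share policy, exclude departures, and grow with the number of resources.

We determine the optimal tradeoff for proportional fairness under arbitrary packing constraints. Keeping each of $n$ jobs within a factor $c$ of its fair rate takes $\Theta((\log_c n)^2)$ disruptions per job on average, for all $c$ between $1+n^{-1/3}$ and $n^{1/256}$. The upper bound is deterministic, allows arrivals and departures, and does not depend on the number of resources. It holds for arbitrary weights if a disruption costs the weight of the job. The lower bound holds offline, with unit weights and no departures. For unit weights we also bound the disruptions at every single step, losing only a factor $O(\log\log n)$.

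We then show that the result is special to this setting. Every other $\alpha$-fair policy with $\alpha>0$, including Dominant Resource Fairness (DRF), needs $n^{\Omega(1/c)}$ disruptions per job. So does proportional fairness when resources are substitutes, where we give an upper bound of the same form. Finally, without departures DRF needs only $O(\log^* n)$ disruptions per job for any number of resources, which confirms a conjecture of Im, Moseley, Munagala and Pruhs.
\end{abstract}

\section{Introduction}

A data center or a network divides many resources among a changing population of jobs. The standard fairness rules prescribe an allocation for each fixed population~\cite{DRF,KMT,MW}. Following such a rule exactly can mean changing the allocation of every job whenever one job comes or goes, and each change has an overhead. Dynamic fair division~\cite{KPS,FPV15,FPV17,IMMP} asks how many changes are needed if approximate fairness is enough.

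We study this question in the usual multi-resource model. There are $D$ divisible resources, each with unit supply. Job $j$ has a weight $w_j>0$ and a nonzero requirement vector $r_j\in\mathbb R_{\ge0}^D$, both revealed when it arrives. At rate $y_j$ it uses $r_{jd}y_j$ units of resource $d$. A nonnegative rate vector is \emph{feasible} if $\sum_j r_{jd}y_j\le1$ for every $d$. At each time $t=1,2,\dots$ one job arrives or one job departs, and $N^t$ is the resulting set of alive jobs, with $N^0=\emptyset$. There are $n\ge2$ jobs in total, and each arrives once. A fair share policy specifies a rate $I(j,t)$ for each $j\in N^t$. An online algorithm $A$ chooses the actual rate $A(j,t)$.

\begin{definition}
An algorithm $A$ is \emph{$c$-approximate} if its rates are always feasible and $A(j,t)\ge I(j,t)/c$ for all $t$ and all $j\in N^t$. Job $j$ is \emph{disrupted} at time $t$ if $j\in N^{t-1}\cap N^t$ and its allocation changes at time $t$.
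\end{definition}

\subsection{Background and Proportional Fairness}

Friedman, Psomas and Vardi~\cite{FPV15,FPV17} showed that equal sharing of one resource can be approximated within a constant factor using a constant number of disruptions per arrival. Im, Moseley, Munagala and Pruhs~\cite{IMMP} considered richer policies. For weighted sharing of one resource, they proved that $\Theta(\log^*n)$ disruptions per job are necessary and sufficient with arrivals only. With departures, they proved that deterministic algorithms need $\Omega(n^{1/(4c+1)})$ per job. For $D$ resources they obtained $O(D\log n)$ disruptions per job, provided that no job departs and the policy is \emph{monotone}, meaning that an arrival never raises the share of another job. They also showed that arbitrary policies need polynomially many disruptions, even with arrivals only.

\paragraph{Proportional Fairness.}
The \emph{proportionally fair} (PF) rates are
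\[
I(\cdot,t)=\arg\max\Big\{\sum_{j\in N^t}w_j\ln y_j \;:\; y \text{ is feasible}\Big\}.
\]
This is the Nash bargaining solution~\cite{Nash} and the market equilibrium with budgets $w_j$. It is a standard rule for bandwidth sharing~\cite{KMT} and has been advocated for clusters~\cite{BR}. It is also the leading general-purpose algorithm for non-clairvoyant scheduling under packing constraints~\cite{IKM,JLZ}.

PF is not monotone. A new job slows its competitors, which frees other resources and speeds up further jobs, and so on through the system. The rate of a job can therefore rise and fall many times even if nobody departs. The results of~\cite{IMMP} do not cover such behavior. This leaves two basic questions.

\begin{itemize}
\item Can any standard multi-resource policy be maintained with few disruptions when jobs arrive and depart and the number of resources is unrestricted?
\item If so, which policies can, and what is the optimal number of disruptions?
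\end{itemize}

\subsection{Our Results}

We show that PF can be maintained with polylogarithmically many disruptions, and we find the optimal number up to a constant factor. We also show that no other $\alpha$-fair policy has this property. We write $\log_c^2 n$ for $(\ln n/\ln c)^2$.

\subsubsection{Proportional Fairness with Arrivals and Departures}

Our main result is the following.

\begin{theorem}\label{thm:main}
Consider PF with arrivals and departures and any number of resources. For every $c>1$ there is a deterministic $c$-approximate algorithm whose number $k_j$ of disruptions of job $j$ satisfies
\[
\sum_j w_jk_j=O(\log_c^2 n)\cdot\sum_j w_j .
\]
This is tight. For all large $n$ and all $c\in[1+n^{-1/3},n^{1/256}]$, there is an instance with $n$ unit-weight jobs and no departures on which every $c$-approximate algorithm, even an offline one, makes $\Omega(n\log_c^2n)$ disruptions.
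\end{theorem}

Thus a $(1+\eps)$-approximation costs $\Theta(\eps^{-2}\log^2n)$ disruptions per job. Conversely, a large constant budget of $k$ disruptions per job buys a factor $n^{\Theta(1/\sqrt k)}$. With unequal weights, some weighting of the count is unavoidable. Indeed, PF on one resource is weighted sharing, to which the polynomial lower bound of~\cite{IMMP} applies.

The algorithm is simple: it leaves a job alone until the job's fair rate has drifted by a factor $\sqrt c$. The reason this works is that, for unit weights, the vector of logarithms of the PF rates moves a Euclidean distance of at most $\sqrt\ell$ in any $\ell$ steps. This holds on all $\log n$ time scales, and a drift can be split among those scales. Each of these two facts accounts for one logarithm. The lower bound constructs resources for which both losses occur together.

\paragraph{Scheduling.}
In~\cite{IMMP} it is asked how to treat jobs whose departure times depend on the rates they receive. Suppose that job $j$ has a release date and an unknown size, and that it departs once it has been fully processed. J\"ager, Lindermayr and Zondervan~\cite{JLZ} proved that PF is $4$-competitive for total weighted completion time in this setting, for arbitrary packing constraints. Theorem~\ref{thm:main} transfers such guarantees with almost no loss.

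\begin{corollary}\label{cor:sched}
For every $c>1$ there is a non-clairvoyant algorithm that satisfies the disruption bound of Theorem~\ref{thm:main} and completes every job no later than PF does at speed $1/c$. In particular, it is $4c$-competitive for total weighted completion time.
\end{corollary}

\subsubsection{A Bound for Every Step}

The model of~\cite{FPV15} limits the disruptions at each step, rather than on average. The algorithm above may disrupt most of the jobs at once, but a more careful one avoids this.

\begin{theorem}\label{thm:step}
Consider PF with unit weights, arrivals and departures, and a known bound $\bar n\ge4$ on the number of simultaneously alive jobs. For every $c>1$ there is a deterministic $c$-approximate algorithm that disrupts $O(1+\log_c^2\bar n\cdot\log\log\bar n)$ jobs at every step.
\end{theorem}

By Theorem~\ref{thm:main}, this is within a factor $O(\log\log\bar n)$ of optimal for the range of $c$ given there.

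\subsubsection{Other Fair Share Policies}

For $0<\alpha<\infty$ with $\alpha\ne1$, the \emph{$\alpha$-fair} policy~\cite{MW} maximizes $\sum_j y_j^{1-\alpha}/(1-\alpha)$. The case $\alpha=1$ is PF, and $\alpha=\infty$ is max-min fairness. Policies with $\alpha\neq1$ depend on the units of the rates, so we normalize $\max_d r_{jd}=1$ for every job. Max-min fairness is then DRF~\cite{DRF}. As in~\cite{IMMP}, \emph{weighted DRF} makes the rates proportional to given priorities $v_j>0$, and as large as feasibility allows.

\begin{theorem}\label{thm:other}
\begin{enumerate}
\item[(a)] For every $\alpha\in(0,\infty]$ with $\alpha\neq1$ there is $\kappa>0$ with the following property. For each fixed $c\ge1$, there are unit-weight instances with arrivals and departures on which every $c$-approximate algorithm for $\alpha$-fairness, even an offline one, makes $\Omega(n^{\kappa/c})$ disruptions per job.
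\item[(b)] With arrivals only, weighted DRF has a deterministic $18$-approximate algorithm that disrupts each job $O(\log^*n)$ times, for any number of resources.
\end{enumerate}
\end{theorem}

Part (b) confirms the conjecture of~\cite{IMMP} that their bound of $O(D\log n)$ per job for DRF can be substantially improved. It is optimal by their lower bound for $D=1$.

\subsubsection{Substitutable Resources}

So far, the rate of a job determines its bundle of resources. More generally, let the rate be $u_j(z)$ for a bundle $z\in[0,1]^D$, where $u_j$ is continuous, concave, nondecreasing, nonnegative and not identically zero. This includes additive valuations, as in cake cutting. PF and approximation are still defined in terms of rates, but now any change of a job's bundle is a disruption.

\begin{theorem}\label{thm:subst}
Consider PF with unit weights, concave rate functions, arrivals and departures, and known $n$. For every $c\ge6$ there is a deterministic $c$-approximate algorithm with $O(c^3n^{9/c})$ disruptions per job. For every $c\ge1$ and infinitely many $n$, every $c$-approximate online algorithm makes $\Omega(n^{1/(5c)}/c)$ expected disruptions per job on some instance. The lower bound holds for randomized algorithms and additive rate functions.
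\end{theorem}

In particular, in this most general model polylogarithmically many disruptions suffice for an $O(\log n/\log\log n)$-approximation.

\subsection{Summary and Related Work}

Table~\ref{tab:summary} compares our bounds with those of~\cite{IMMP}.

\begin{table}[htbp]
\centering\small
\begin{tabular}{|l|c|c|c|c|}
\hline
Policy & Resources & Departures & Disruptions per job & Source\\
\hline
Weighted sharing & $1$ & no & $\Theta(\log^*n)$ & \cite{IMMP}\\
Weighted sharing & $1$ & yes & $n^{\Omega(1/c)}$ & \cite{IMMP}\\
Monotone, including DRF & $D$ & no & $O(D\log n)$ & \cite{IMMP}\\
\hline
PF & any & yes or no & $\Theta(\log_c^2n)$ & Theorem~\ref{thm:main}\\
$\alpha$-fair ($\alpha\ne1$), including DRF & any & yes & $n^{\Omega(1/c)}$ & Theorem~\ref{thm:other}\\
Weighted DRF & any & no & $\Theta(\log^*n)$ & Theorem~\ref{thm:other}\\
PF with substitutes & any & yes & $n^{\Theta(1/c)}$ & Theorem~\ref{thm:subst}\\
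\hline
\end{tabular}
\caption{Average number of disruptions per job for a sufficiently large constant $c$. The rows for PF and $\alpha$-fairness refer to unit weights.}\label{tab:summary}
\end{table}

Kash, Procaccia and Shah~\cite{KPS} study multiple resources with arrivals and irrevocable allocations. The multi-resource analysis of Friedman, Psomas and Vardi~\cite{FPV17} concerns $0/1$ requirement vectors. Li, Li and Li~\cite{LLL} allow heterogeneous valuations and aim at proportionality and envy-freeness. Recent work~\cite{Metin} evaluates dynamic DRF schedulers experimentally. Blue, Im and Lindermayr~\cite{BIL} give a variant of PF with few rate changes for total completion time. Their count depends on job sizes and on predictions of them, and their guarantee concerns the objective rather than each job's rate at each time. We know of no earlier polylogarithmic disruption bound for PF under general packing constraints, even without departures.

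Several of our tools come from elsewhere. Splitting time into dyadic blocks is the argument behind the Rademacher--Menshov theorem, and the logarithmic peaks in our lower bound are modeled on the examples showing that theorem is sharp~\cite{KS}. Robust interior point methods also use dyadic blocks to track a slowly moving vector~\cite{LV}. They assume bounded Euclidean movement per step, which in our problem would give only a polynomial bound. The nested batches in Section~\ref{sec:other} and the rounding in Section~\ref{sec:drf} adapt constructions from~\cite{IMMP}. The layers in Section~\ref{sec:subst} follow Bentley and Saxe~\cite{BS}.

\section{Proportional Fairness: Proof of Theorem~\ref{thm:main}}\label{sec:main}

We recall the statement in brief.

\begin{startheorem}
PF can be $c$-approximated under arrivals and departures with $\sum_jw_jk_j=O(\log_c^2n)\sum_jw_j$. For $1+n^{-1/3}\le c\le n^{1/256}$ this is tight, even offline, for unit weights and without departures.
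\end{startheorem}

We use the first-order optimality condition for PF. A positive feasible vector $x$ on a set $S$ of jobs is the PF vector of $S$ if and only if
\begin{equation}\label{eq:foc}
\sum_{j\in S}w_j\frac{y_j}{x_j}\le w(S)\qquad\text{for every feasible $y$ on $S$},
\end{equation}
where $w(S)=\sum_{j\in S}w_j$.

\subsection{Upper Bound}

This subsection uses only that the feasible rate vectors form a compact, convex, downward closed set. Let $a_j(t)=\ln I(j,t)$. Let $\omega(s,t]$ be the sum, over the steps in $(s,t]$, of the weight of the job that arrives or departs at that step. For unit weights, $\omega(s,t]=t-s$.

\subsubsection{Stability of the Fair Rates}

\begin{lemma}\label{lem:stable}
For all $s<t$,
\[
\sum_{j\in N^s\cap N^t}w_j\big(a_j(t)-a_j(s)\big)^2\le
\sum_{j\in N^s\cap N^t}w_j\left(\frac{I(j,t)}{I(j,s)}+\frac{I(j,s)}{I(j,t)}-2\right)\le\omega(s,t].
\]
\end{lemma}
\begin{proof}
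The first inequality is $z^2\le e^z+e^{-z}-2$. For the second, let $C=N^s\cap N^t$. The vector that equals $I(\cdot,t)$ on $C$ and zero elsewhere is feasible on $N^s$. So \eqref{eq:foc} gives $\sum_{j\in C}w_jI(j,t)/I(j,s)\le w(N^s)$. Symmetrically, $\sum_{j\in C}w_jI(j,s)/I(j,t)\le w(N^t)$. Adding these and subtracting $2w(C)$ leaves $w(N^s\setminus N^t)+w(N^t\setminus N^s)\le\omega(s,t]$.
\end{proof}

A \emph{block of level $i$} is an interval $Q=(h2^i,(h+1)2^i]$ with $h\ge0$ an integer. Let $\Delta_j(Q)=a_j((h+1)2^i)-a_j(h2^i)$ if $j$ is alive at both of these times, and let $\Delta_j(Q)=0$ otherwise. Blocks of the same level are disjoint. Hence Lemma~\ref{lem:stable} gives, for every window $(\sigma,\tau]$ and every level $i$,
\begin{equation}\label{eq:level}
\sum_{\substack{Q\subseteq(\sigma,\tau]\\ Q\text{ of level }i}}\ \sum_jw_j\Delta_j(Q)^2\le\omega(\sigma,\tau].
\end{equation}

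An \emph{$\eta$-jump} of job $j$ is an interval $(s,t]$ such that $j\in N^s\cap N^t$ and $|a_j(t)-a_j(s)|\ge\eta$. Its weight is $w_j$.

\begin{lemma}\label{lem:jumps}
Consider a collection of $\eta$-jumps inside $(\sigma,\tau]$ in which the jumps of any one job are disjoint. Let $L\ge1$ be an integer.
\begin{enumerate}
\item[(a)] The jumps of length less than $2^L$ have total weight at most $2L^2\omega(\sigma,\tau]/\eta^2$.
\item[(b)] If the weights are $1$ and at most $2^L$ jobs are alive at any time, then the collection has at most $(2L^2/\eta^2+1)(\tau-\sigma)$ jumps.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) A jump of length less than $2^L$ is the disjoint union of the maximal blocks it contains. These have levels $0,\dots,L-1$, with at most two of each level. The job is alive throughout the jump, so its increments over these blocks add up to at least $\eta$ in absolute value. By Cauchy--Schwarz, their squares add up to at least $\eta^2/(2L)$. No pair $(j,Q)$ is used by two jumps. Summing \eqref{eq:level} over the $L$ levels proves (a).

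(b) A jump of length at least $2^L$ accounts for at least $2^L$ pairs $(j,t)$ with $j\in N^t$ and $\sigma<t\le\tau$. There are at most $2^L(\tau-\sigma)$ such pairs, so there are at most $\tau-\sigma$ such jumps. Now add the bound from (a).
\end{proof}

\subsubsection{The Algorithm}

\noindent{\bf Algorithm Description:} Let $\eps=\frac12\ln c$. Each alive job stores a number $\hat a_j$ and runs at rate $A(j,t)=e^{\hat a_j-\eps}$. To \emph{refresh} $j$ at time $t$ is to set $\hat a_j=a_j(t)$. Refresh a job when it arrives, and whenever $|a_j(t)-\hat a_j|>\eps$.

\medskip
After each step we have $|a_j(t)-\hat a_j|\le\eps$, and therefore
\begin{equation}\label{eq:sandwich}
I(j,t)/c\le A(j,t)\le I(j,t).
\end{equation}
Since $I(\cdot,t)$ is feasible, so is $A(\cdot,t)$. Thus the algorithm is $c$-approximate.

Each disruption of $j$ ends an $\eps$-jump that starts at the previous refresh of $j$, and these jumps are disjoint. There are $T\le2n$ steps, and $\omega(0,T]\le2\sum_jw_j$. Lemma~\ref{lem:jumps}(a) with $L=\lfloor\log_2(2n)\rfloor+1$ gives
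\[
\sum_jw_jk_j\le\frac{16L^2}{\ln^2c}\sum_jw_j .
\]
This proves the upper bound. The algorithm does not need to know $n$. For unit weights, Lemma~\ref{lem:jumps}(b) also gives $O(1+\log_c^2\bar n)$ disruptions per job, where $\bar n$ is the largest number of jobs alive at once.

\begin{proof}[Proof of Corollary~\ref{cor:sched}]
Simulate PF at speed $1/c$, so that each simulated job runs at rate $I(j,t)/c$. Feed the simulated arrivals and departures to the algorithm above, ordering simultaneous events arbitrarily. Run each unfinished real job at rate $A(j,t)$. By \eqref{eq:sandwich}, a real job is never behind its simulated copy. So it finishes no later than the copy, and its size is known by the time the simulation needs it. The disruption bound holds for every sequence of events, including this one.

Stretching an optimal schedule in time by a factor $c$ respects the release dates and needs only speed $1/c$. So the optimum at speed $1/c$ is at most $c$ times the original optimum. The ratio $4c$ now follows from the theorem of~\cite{JLZ} quoted in the introduction.
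\end{proof}

\subsection{Lower Bound}

\subsubsection{Overview of the Analysis}

We first write down the rates that we want, and then build resources that make them proportionally fair. Half of the jobs are \emph{base jobs}, which arrive at the start. The others are \emph{clock jobs}, whose arrivals drive the process.

The fair rate of a base job has one peak in every period of $P=n^{\Omega(1)}$ steps. At distance $z$ from the peak, the rate is lower by a factor $(1+z)^\gamma$. With $\gamma\approx\ln c/\ln n$, the peak is $c^{\Theta(1)}$ times higher than the typical rate. An algorithm must raise each job for its peak, and it cannot afford to keep most jobs raised. So it disrupts most base jobs in every period.

The logarithm of the rate climbs by only about $\gamma$ on each time scale. As a result, one peak uses only about $\gamma^2$ of the allowance in Lemma~\ref{lem:stable}, and about $1/\gamma^2\approx\log_c^2n$ jobs can peak at every step. A slow decay of all the rates turns this estimate into the exact inequalities that \eqref{eq:foc} demands.

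\subsubsection{Formal Analysis}

Set
\[
\rho=\left\lfloor\Big(\frac{\log_cn}{256}\Big)^2\right\rfloor,\qquad
\gamma=\frac1{\sqrt{32\rho}},\qquad
P=8\left\lfloor\frac n{16\rho}\right\rfloor,\qquad M=\rho P .
\]
The assumed range of $c$ gives $1\le\rho\le n^{2/3}\ln^2n$. So for large $n$,
\begin{equation}\label{eq:param}
\frac n4\le M\le\frac n2,\qquad P\ge e^4n^{1/4},\qquad \frac{45\ln c}{\ln n}\le\gamma<0.18 .
\end{equation}

First, $M$ base jobs arrive. We restart the clock and call the time of the last of these arrivals $0$. Then one clock job arrives at each time $1,\dots,M$. The remaining $n-2M$ jobs arrive afterwards, use a separate resource, and play no role. All weights are $1$.

Each base job $j$ has a phase $\phi_j\in\mathbb Z_P$, and each phase belongs to exactly $\rho$ jobs. Let $\|z\|$ be the distance from $z$ to the nearest multiple of $P$. For $0\le t\le M$ and $j\in N^t$, define
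\[
x_j(t)=\begin{cases}
e^{-t/(4M)}\,(1+\|t-\phi_j\|)^{-\gamma}&\text{if $j$ is a base job},\\
1&\text{if $j$ is a clock job}.
\end{cases}
\]
There is one resource for each $t\in\{0,\dots,M\}$. Its requirements are
\[
r_{jt}=\frac1{(M+t)\,x_j(t)}\quad\text{for }j\in N^t,\qquad r_{jt}=0\quad\text{for }j\notin N^t .
\]
Note that $|N^t|=M+t$.

\begin{lemma}\label{lem:peak}
For integers $s,t$ and $\phi\in\mathbb Z_P$, let $Z_\phi=(1+\|t-\phi\|)/(1+\|s-\phi\|)$. Then
\[
\sum_{\phi\in\mathbb Z_P}Z_\phi^\gamma\le P+8\gamma^2|t-s| .
\]
\end{lemma}
\begin{proof}
Let $\delta=|t-s|$, which we may assume is positive. The map $\phi\mapsto s+t-\phi$ is a bijection that inverts $Z_\phi$. Hence
\[
\sum_\phi Z_\phi^\gamma=P+\frac12\sum_\phi\big(Z_\phi^\gamma+Z_\phi^{-\gamma}-2\big).
\]
Let $g(z)=z^{1/2}+z^{-1/2}-2$. The power series of $\cosh$ shows that $\cosh(\lambda v)-1\le\lambda^2(\cosh v-1)$ for $0\le\lambda\le1$. Taking $\lambda=2\gamma$ gives $z^\gamma+z^{-\gamma}-2\le4\gamma^2g(z)$.

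Let $\mu_\phi=\min(\|t-\phi\|,\|s-\phi\|)$. The two distances differ by at most $\delta$, so $\max(Z_\phi,1/Z_\phi)\le1+\delta/(1+\mu_\phi)$. Each value of $\mu_\phi$ occurs for at most four phases. Also $g(z)=g(1/z)$, and $g$ is increasing for $z\ge1$. Therefore
\[
\sum_\phi g(Z_\phi)\le4\sum_{h\ge1}g\Big(1+\frac\delta h\Big)\le4\delta\int_0^\infty g\Big(1+\frac1v\Big)\,dv
=4\delta\Big[2\sqrt{v(v+1)}-2v\Big]_0^\infty=4\delta .
\]
Combining these bounds proves the lemma.
\end{proof}

\begin{lemma}\label{lem:isPF}
For every $0\le t\le M$, the vector $x(t)$ is the PF vector of $N^t$.
\end{lemma}
\begin{proof}
The capacity constraint of resource $t$ says that $\sum_{j\in N^t}y_j/x_j(t)\le M+t$ for every feasible $y$. This is condition \eqref{eq:foc}. It remains to check that each $x(s)$ is feasible.

Consider the load of $x(s)$ on resource $t$, multiplied by $M+t$. The clock jobs contribute $\min(s,t)$. So we must show that the base jobs contribute at most $M+\max(t-s,0)$. Let $v=|t-s|/M\le1$. By Lemma~\ref{lem:peak} and $8\gamma^2\rho=1/4$,
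\[
\sum_{j\text{ base}}\frac{x_j(s)}{x_j(t)}=e^{(t-s)/(4M)}\rho\sum_\phi Z_\phi^\gamma
\le e^{(t-s)/(4M)}M\Big(1+\frac v4\Big)\le Me^{(t-s)/(4M)+v/4}.
\]
If $s\ge t$, the right side equals $M$. If $s<t$, it equals $Me^{v/2}\le M(1+v)=M+t-s$.
\end{proof}

\begin{lemma}\label{lem:period}
Let $0\le t\le M-P$. Every $c$-approximate algorithm disrupts more than $M/2$ base jobs during $(t,t+P]$.
\end{lemma}
\begin{proof}
Suppose that at least $M/2$ base jobs are not disrupted. Fewer than $P/4$ phases satisfy $1+\|t-\phi\|\le P/8$. So there is a set $U$ of at least $M/4$ undisrupted base jobs with $1+\|t-\phi_j\|>P/8$.

Each $j\in U$ has a time $s\in(t,t+P]$ with $\|s-\phi_j\|=0$. Since $A(j,t)=A(j,s)\ge x_j(s)/c$, we get
\[
\frac{A(j,t)}{x_j(t)}\ge\frac Rc,\qquad\text{where }R=e^{-P/(4M)}(P/8)^\gamma .
\]
We have $P/(4M)=8\gamma^2$. By \eqref{eq:param},
\[
\ln R=\gamma(\ln P-\ln8-8\gamma)\ge\gamma(\ln P-4)\ge\frac{\gamma\ln n}4\ge11\ln c .
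\]
Thus $R-1\ge11(c-1)$. Every other alive job has $A(j,t)/x_j(t)\ge1/c$. So the load on resource $t$ at time $t$ is at least
\[
\frac1c\left(1+\frac{|U|(R-1)}{M+t}\right)\ge\frac1c\left(1+\frac{11(c-1)}8\right)>1 .
\]
This contradicts feasibility.
\end{proof}

Applying Lemma~\ref{lem:period} for $t=0,P,\dots,(\rho-1)P$ gives at least $\rho M/2\ge\rho n/8=\Omega(n\log_c^2n)$ disruptions. The instance is fixed, and the argument applies to every $c$-approximate sequence of allocations. So it covers offline and randomized algorithms. This completes the proof of Theorem~\ref{thm:main}.

\section{A Bound for Every Step: Proof of Theorem~\ref{thm:step}}\label{sec:step}

Our goal here is the following.

\begin{startheorem}
With unit weights and at most $\bar n$ alive jobs, PF can be $c$-approximated with $O(1+\log_c^2\bar n\cdot\log\log\bar n)$ disruptions at every step.
\end{startheorem}

The idea is to refresh jobs before it becomes necessary. A job that has drifted part of the way receives a deadline, and a larger drift brings an earlier deadline. Let
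\[
\eps=\tfrac12\ln c,\quad L=\lceil\log_2\bar n\rceil,\quad\delta=\frac\eps{2L},\quad H=\sum_{h=1}^{L+1}\frac1h,\quad k=8+\left\lfloor\frac{144HL^2}{\eps^2}\right\rfloor .
\]

\noindent{\bf Algorithm Description:} Rates and refreshes are defined as in Section~\ref{sec:main}. At time $t$, do the following.
\begin{enumerate}
\item If a job arrives, refresh it. If a job departs, delete its requests.
\item For every $i\in\{0,\dots,L\}$ such that $2^i$ divides $t$, and every alive job $j$ with $|a_j(t)-\hat a_j|>\eps-i\delta$, issue a \emph{request of level $i$} for $j$ with deadline $t+2^i-1$.
\item Order the jobs that have pending requests by their earliest deadlines. Refresh the first $k$ of them, or all if there are fewer, and delete their requests.
\end{enumerate}

At most $k$ jobs are disrupted per step. A request of level $0$ is due at the step that issues it. So the next lemma shows that $|a_j(t)-\hat a_j|\le\eps$ after every step. This gives \eqref{eq:sandwich}, and with it the theorem.

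\begin{lemma}
Every request is deleted by the end of the step equal to its deadline.
\end{lemma}
\begin{proof}
Suppose not, and let $t$ be the earliest deadline that is missed. Call a request \emph{urgent} if its deadline is at most $t$. Call a step \emph{busy} if it refreshes $k$ jobs with urgent requests. After a step that is not busy, no urgent request is pending. In particular, step $t$ is busy.

Let $[s,t]$ be the maximal run of busy steps ending at $t$, and let $\ell=t-s+1$. Each of the $k\ell$ refreshes made by item 3 in this run deletes an urgent request, and we choose one such request for each. It was issued at some time $u\in[s,t]$, so its level $i$ satisfies $2^i\le\ell$.

Define $q$ by $2^{q-1}\le\ell<2^q$, so that always $i<q$. Let $\sigma$ be the largest multiple of $2^q$ that is at most $s-2^q$, or $\sigma=0$ if $s<2^q$. Then $t-\sigma<3\cdot2^q\le6\ell$. We split the $k\ell$ refreshes according to the time $p$ of the previous refresh of the same job.

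\emph{Case 1: $p\ge\sigma$.} The chosen request shows that $|a_j(u)-a_j(p)|>\eps-L\delta=\eps/2$. So $(p,u]$ is an $(\eps/2)$-jump inside $(\sigma,t]$. The jumps obtained for one job are disjoint. By Lemma~\ref{lem:jumps}(b), this case covers at most $6\ell(8L^2/\eps^2+1)$ refreshes.

\emph{Case 2: $p<\sigma$.} Here $\sigma>0$, the job is alive at time $\sigma$, and each job occurs at most once. If $q>L$, this case covers at most $\bar n\le2^L\le\ell$ refreshes.

Now let $q\le L$. The job is not refreshed during $[\sigma,s-1]$. A request of level $q$ issued for it at time $\sigma$ would therefore have missed its deadline $\sigma+2^q-1<t$. So no such request was issued, and $|a_j(\sigma)-\hat a_j|\le\eps-q\delta$. The value $\hat a_j$ is unchanged when the chosen request is issued at time $u$. With $r=q-i\ge1$, we obtain
\[
|a_j(u)-a_j(\sigma)|>r\delta .
\]
Recall that $2^q$ divides $\sigma$, that $2^i$ divides $u$, and that $u-\sigma<3\cdot2^q$. So $(\sigma,u]$ splits into at most two blocks of level $q$ and at most one block of each level $q-1,\dots,i$. Give a block $Q$ of level $q-h$ the coefficient $\lambda_Q=h+1$. The coefficients of the blocks in our decomposition sum to at most $2+r(r+3)/2\le4r^2$. By Cauchy--Schwarz, these blocks satisfy
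\[
\sum_Q\frac{\Delta_j(Q)^2}{\lambda_Q}>\frac{\delta^2}4 .
\]
By \eqref{eq:level}, the sum of $\Delta_j(Q)^2/\lambda_Q$ over all jobs and all blocks in $(\sigma,t]$ of level at most $q$ is at most $6\ell H$. So this case covers at most $24\ell H/\delta^2=96\ell HL^2/\eps^2$ refreshes.

Together the two cases give $k\ell\le(7+144HL^2/\eps^2)\ell$, contradicting the choice of $k$.
\end{proof}

\section{Other Fair Share Policies: Proof of Theorem~\ref{thm:other}}\label{sec:other}

We prove the two parts in turn.

\begin{startheorem}
With arrivals and departures, $\alpha$-fairness needs $\Omega(n^{\kappa/c})$ disruptions per job for every $\alpha\in(0,\infty]\setminus\{1\}$. With arrivals only, weighted DRF can be $18$-approximated with $O(\log^*n)$ disruptions for each job.
\end{startheorem}

\subsection{Arrivals and Departures}\label{sec:tree}

We use a fixed schedule of nested batches, which we will reuse in Section~\ref{sec:subst}. Let $K=\lceil4c\rceil\le5c$, and let $b\ge2$ and $m\ge1$ be integers. Take a complete $b$-ary tree of depth $K$. A node of depth $k$ has a batch of $m_k=mb^{K-k}$ jobs, so $n=(K+1)mb^K$. Traverse the tree depth first. A batch arrives when its node is entered, and departs when the node is left for the last time.

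Fix a leaf $z$ and $0\le k<K$. Let $t_k(z)$ be the time just before the batch at depth $k+1$ on the path to $z$ starts to arrive. At this time, the alive jobs are exactly the batches at depths $0,\dots,k$ on that path. Let $t(z)$ be the time at which the batch of $z$ has fully arrived. Let $f_k(z)$ be the fraction of the depth-$k$ batch on the path that is disrupted during $(t_k(z),t(z)]$.

\begin{lemma}\label{lem:tree}
If $\mathbb E\sum_{k<K}f_k(z)\ge1$ for every leaf $z$, then the expected number of disruptions per job is at least $b/(K+1)$.
\end{lemma}
\begin{proof}
Consider a node of depth $k$ and one of its children. While the child's subtree is being traversed, the node's batch suffers at least $m_kf_k(z)$ disruptions, for each of the $b^{K-k-1}$ leaves $z$ in that subtree. Averaging over these leaves, it suffers at least $mb\sum_zf_k(z)$ disruptions. Different edges of the tree count different disruptions. Summing over edges, the expected total is at least $mb\cdot b^K=nb/(K+1)$.
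\end{proof}

Let $\beta=1-1/\alpha\neq0$, with $\beta=1$ if $\alpha=\infty$. Each job of depth $k$ requires one unit of a private resource and $\theta_k$ units of a shared resource. Here $\theta_k$ is proportional to $(2b)^{k/\beta}$, scaled so that $\max_k\theta_k=1$. Let $m=\lceil(2b)^{K/|\beta|}\rceil$, so that $m\theta_k\ge1$ for all $k$.

Consider time $t_k(z)$, and first ignore the private resources. The $\alpha$-fair rate of a job of depth $i$ is then proportional to $\theta_i^{-1/\alpha}$. So its share of the shared resource is proportional to $\theta_i^\beta$, and hence to $(2b)^i$. Each batch has at least $m$ jobs, so each share is at most $1/m$ and each rate is at most $1/(m\theta_i)\le1$. The private constraints therefore hold, and these are the true $\alpha$-fair rates.

The total share of the batch at depth $i$ is proportional to $2^i$, so the batch at depth $k$ is entitled to more than half of the shared resource. Each of its jobs must therefore hold at least $1/(2cm_k)$ of that resource at time $t_k(z)$. The jobs that are not disrupted still hold this amount at time $t(z)$. Hence $\sum_{k<K}(1-f_k(z))/(2c)\le1$, which gives $\sum_{k<K}f_k(z)\ge K-2c\ge1$.

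For fixed $\alpha$ and $c$ we have $n=O(b^{K(1+1/|\beta|)})$. Lemma~\ref{lem:tree} now proves part (a), with $\kappa=|\beta|/(5+5|\beta|)$.

\subsection{Dominant Resource Fairness with Only Arrivals}\label{sec:drf}

Number the jobs in order of arrival. The weighted DRF rates are $I(j,t)=v_j/\Lambda_t$, where $\Lambda_t=\max_d\sum_{j\in N^t}v_jr_{jd}$ is nondecreasing in $t$. Let $e_t=\lceil\log_2\Lambda_t\rceil$. Job $j$ arrives at time $j$ and belongs to \emph{cohort} $e_j$.

The rates $v_j2^{-e_j}$ are feasible for the jobs of any one cohort, on all resources at once. Indeed, they are at most the fair rates at the time the last member of the cohort arrives. In particular $v_j2^{-e_j}\le1$, because $\max_dr_{jd}=1$.

Define $h_0=0$ and $h_{i+1}=h_i+\lceil2^{h_i/2}\rceil$. For integers $h$ with $h_i\le h<h_{i+1}$, let $\psi(h)=2^{-h_i}$. Then $\psi(h)\ge2^{-h}$ and
\[
\sum_{h\ge0}\psi(h)\le2\sum_i2^{-h_i/2}\le\frac2{1-2^{-1/2}}<7 .
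\]
The algorithm sets
\[
A(j,t)=\frac19\max\left(v_j2^{-e_j}\,\psi(e_t-e_j),\ \frac1{j^2}\right).
\]
Summing over cohorts, the load on each resource is at most $(7+\pi^2/6)/9<1$. Also $A(j,t)\ge v_j2^{-e_t}/9\ge I(j,t)/18$. The rate of $j$ changes only when $e_t-e_j$ reaches or passes a new $h_i$, and it stays constant once $h_i\ge2\log_2j$. The sequence $h_i$ grows like a tower of exponentials, so there are $O(\log^*n)$ changes. This proves part (b).

\section{Substitutable Resources: Proof of Theorem~\ref{thm:subst}}\label{sec:subst}

It remains to prove the following.

\begin{startheorem}
For concave rate functions and unit weights, the number of bundle changes per job needed to $c$-approximate PF online is $O(c^3n^{9/c})$ for $c\ge6$, and is $\Omega(n^{1/(5c)}/c)$.
\end{startheorem}

\subsection{Upper Bound}

The rate vectors dominated by achievable ones form a compact, convex, downward closed set. So Lemma~\ref{lem:stable} still holds. However, bundles chosen at different times need not fit together. We therefore divide the resources into layers, and take all the bundles in one layer from the same time.

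Let $K=\lfloor c/e\rfloor-1$, so that $K\ge1$ and $K\ge c/9$. Let $B=\lceil n^{1/K}\rceil$. At time $t$, let $t_i=B^i\lfloor t/B^i\rfloor$ for $0\le i\le K$. Define $F_K=N^{t_K}$, and for $i<K$ define
\[
F_i=\big\{j\in N^{t_i}:\ j\notin N^{t_{i+1}}\ \text{ or }\ I(j,t_i)>(1+1/K)\,I(j,t_{i+1})\big\}.
\]

\noindent{\bf Algorithm Description:} Fix one PF allocation for each time. For each $j\in N^t$, find the least $i$ with $j\in F_i$. Give $j$ its PF bundle from time $t_i$, scaled by $1/(K+1)$.

\medskip
Such an $i$ exists, because $t_0=t$, and a job in $N^{t_i}\setminus F_i$ belongs to $N^{t_{i+1}}$. The jobs with a given $i$ use at most $1/(K+1)$ of each resource, so the allocation is feasible. Minimality of $i$ gives $I(j,t)\le(1+1/K)^iI(j,t_i)\le e\,I(j,t_i)$. By concavity, the rate of $j$ is at least $I(j,t_i)/(K+1)\ge I(j,t)/c$.

For $i<K$, fewer than $B^{i+1}$ jobs arrive in $(t_{i+1},t_i]$. Every other job in $F_i$ contributes more than $1/(K^2+K)$ to the middle sum in Lemma~\ref{lem:stable}. So $|F_i|\le(K^2+K+1)B^{i+1}$. Also $|F_K|\le n\le B^K$.

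The time $t_i$ and the set $F_i$ change only when $B^i$ divides $t$. A job disrupted at time $t$ must lie in the old or the new $F_i$ for one such $i$. The average number of disruptions per step is therefore at most $2K(K^2+K+1)B+2=O(c^3n^{9/c})$. There are at most $2n$ steps, so the upper bound follows.

\subsection{Lower Bound}

Use the tree of Section~\ref{sec:tree} with $m=1$. The resources are the pairs $(i,\pi)$ with $i\in[b^K]$ and $\pi\in[b]^K$. Give each non-root node an independent uniformly random digit from $[b]$. For a node $v$, let $R_v$ be the set of resources whose string $\pi$ begins with the digits on the path to $v$.

For $v$ of depth $k$, divide $[b^K]$ into $m_k=b^{K-k}$ equal parts, one for each job in the batch of $v$. Let $G_j$ consist of the resources $(i,\pi)\in R_v$ with $i$ in the part of job $j$. Then $|G_j|=b^K$. The rate of $j$ is the total amount of the resources in $G_j$ that it holds. We ignore anything it holds outside $G_j$.

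\begin{lemma}
At time $t_k(z)$, every alive job has PF rate at least $b^K/2$.
\end{lemma}
\begin{proof}
Give each job of depth $k$ all of $G_j$. Give each job of smaller depth the set $G_j\setminus R_v$, where $v$ is the next node on the path to $z$. These sets are disjoint, and each has size at least $(1-1/b)b^K\ge b^K/2$.

Now let $X$ be the set of jobs with the smallest PF rate $\mu$. PF gives each resource in $\bigcup_{j\in X}G_j$ entirely to jobs in $X$ that value it. Otherwise, moving a small amount to such a job would increase the product of the rates. Hence $\mu|X|=|\bigcup_{j\in X}G_j|\ge|X|b^K/2$.
\end{proof}

Fix a leaf $z$, and note that $|R_z|=b^K$. Let $g_k(z)$ be the fraction of $R_z$ held at time $t_k(z)$ by the depth-$k$ batch on the path to $z$. At that time, this batch holds a total amount of at least $m_kb^K/(2c)$. The digits on the path below depth $k$ have not yet been revealed. So, given the history, each resource held by the batch lies in $R_z$ with probability $b^{-(K-k)}=1/m_k$. Thus $\mathbb E\,g_k(z)\ge1/(2c)$.

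Each job in the batch has $|G_j\cap R_z|=b^k$, and so contributes at most $1/m_k$ to $g_k(z)$. The batch therefore still holds a fraction at least $g_k(z)-f_k(z)$ of $R_z$ at time $t(z)$. These fractions sum to at most $1$, so
\[
\mathbb E\sum_{k<K}f_k(z)\ge\frac K{2c}-1\ge1 .
\]
By Lemma~\ref{lem:tree}, the expected number of disruptions per job is at least $b/(K+1)$. The same bound then holds for some fixed choice of the digits. Since $n=(K+1)b^K$ and $K\le5c$, we have $b/(K+1)\ge n^{1/(5c)}/(12c)$. This completes the proof of Theorem~\ref{thm:subst}.

\section{Conclusions}

Under arbitrary packing constraints, proportional fairness can be maintained through arrivals and departures with $\Theta(\log_c^2n)$ disruptions per job. Among the $\alpha$-fair policies with $\alpha>0$, it is the only one that admits a constant approximation with polylogarithmically many disruptions. No monotonicity is needed, because the optimality conditions alone limit how far the rates can move over any interval of time.

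Several questions remain. First, we do not know whether the factor $\log\log\bar n$ in Theorem~\ref{thm:step} is necessary. Second, our lower bound for PF uses $\Theta(n)$ resources, and the optimal bound as a function of both $n$ and $D$ is open. Third, our bounds for substitutable resources determine the exponent only up to a constant factor. Finally, the bound in Theorem~\ref{thm:main} is an average over jobs. Which instances allow a polylogarithmic bound for every individual job?

\end{document}
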